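\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\ttmix}{\tilde t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}

\title{Random perturbations for walks on groups:\\ trichotomy and cutoff near every Cayley expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peres conjectured that random walk on bounded-degree transitive expanders always exhibits \emph{cutoff}. We prove that this holds for every family of Cayley expanders after a vanishing perturbation that preserves transitivity. The perturbation adds random generators of total weight $\alpha_n$, whose number may diverge arbitrarily slowly. If the product of $\alpha_n$ and the mixing time tends to $0$, all mixing times are asymptotically unchanged. If it has a finite limit, the perturbation cannot create cutoff. If it tends to $\infty$, the perturbed walk has cutoff, whatever the group and the original generators. With more generators and a larger, still vanishing, weight, we obtain cutoff on every finite group without assuming expansion. Finally, for all unperturbed transitive chains satisfying the \emph{product condition}, we prove a universal inequality between mixing times that rules out plateaus in the distance to stationarity. The unperturbed conjecture remains open.
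\end{abstract}

\section{Introduction}

A Markov chain has cutoff if its distance to stationarity falls from almost $1$ to almost $0$ in a negligible fraction of its mixing time. Many chains behave this way, but few general conditions are known to force it. Vial and Subramanian \cite{VS} showed that cutoff governs the response of a lazy reversible chain to perturbation. If each row of the transition matrix changes by at most $\alpha$, the largest possible change in the stationary distribution is determined by the limit of $\alpha\tmix$. In this paper we ask a converse question: can a perturbation on this scale \emph{produce} cutoff?

The question is most interesting for transitive expanders. Peres conjectured that they have cutoff without any perturbation \cite[Chapter 26, Question 5]{LP}, and this is among the best-known open problems in the subject \cite[Section 2.2]{SalezNotes}. One approach is to show that the \emph{information content} of the walk, that is, minus the logarithm of the probability of its current position, is concentrated. The obstacle is noncommutativity. Changing one step displaces the entire future of the trajectory relative to its past, so a single step may have a large influence.

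We show that very little added randomness removes this obstacle. Suppose the walk occasionally multiplies by a group element that was chosen uniformly in advance. It then suffices for such elements to be used a diverging number of times before mixing, however slow the divergence. All other steps may come from an arbitrary fixed generating set.

\subsection{Preview of main results}

Let $\mu$ be the step distribution of lazy random walk on a Cayley expander. Add $k$ uniformly random generators and their inverses, with total weight $\alpha$, where $k\gg\alpha\tmix$. The result is again a reversible random walk on the same group. Theorem \ref{thmTri} gives the following trichotomy.
\begin{itemize}
\item If $\alpha\tmix\to0$, then every $\epsilon$-mixing time changes by a factor $1+o(1)$.
\item If $\alpha\tmix\to c\in(0,\infty)$, then the perturbed walk has cutoff only if the original walk does.
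\item If $\alpha\tmix\to\infty$, then the perturbed walk has cutoff.
\end{itemize}
Thus a random perturbation creates cutoff as soon as it is large enough to be able to do so. For example, we may take any $k\to\infty$ with $k\le\tmix$, and $\alpha=\sqrt k/\tmix$. Corollary \ref{corDyn} is a dynamic version in which the graph has bounded degree at all times and is always isomorphic to the original one. Theorem \ref{thmAll} removes the expansion hypothesis and applies to every finite group.

Our last result involves no perturbation. Theorem \ref{thmOdds} states that any transitive chains with $\tmix\gg\trel$ satisfy
\[
\limsup_{n\to\infty}\frac{\tmix(\epsilon)}{\tmix(\delta)}\le\frac{\delta(1-\epsilon)}{\epsilon(1-\delta)}\qquad\forall\ 0<\epsilon<\delta<1 .
\]
The right side tends to $1$ as $\delta-\epsilon\to0$. Hence the distance to stationarity cannot stall at an intermediate value, as it does in Aldous's example of a chain without cutoff.

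\subsection{Context of main results}

Cutoff on expanders is known under strong spectral or combinatorial hypotheses, such as the Ramanujan property \cite{LubPeres,Ozawa,BL,Altschuler}. For arbitrary groups $G$, Zhu \cite{Zhu} recently proved cutoff when all generators are random and there are at least $2^{14}\log|G|$ of them. Our proof uses his change of coordinates. What is new in Theorem \ref{thmTri} is that the expander is arbitrary, the number of random generators need only diverge, and their total weight need only exceed the critical scale $1/\tmix$.

We do not settle Peres's conjecture. The perturbed walks in Theorem \ref{thmTri} have a slowly growing number of additional generators with small weights, and Theorem \ref{thmOdds} excludes only one way for cutoff to fail.

\subsection{Organization}

Section \ref{secPrelim} contains definitions and Section \ref{secResults} states the results. Section \ref{secEx} gives examples, and Section \ref{secRel} discusses related work. The proofs are in Sections \ref{secProofTri}--\ref{secProofEx}. Two standard lemmas are proved in Appendix \ref{appBasic}.

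\section{Preliminaries}\label{secPrelim}

All chains in this paper are doubly stochastic, and $\pi$ denotes the uniform distribution on the $N$ states. We write $\|\cdot\|$ for total variation distance and set
\[
d(t)=\max_x\|P^t(x,\cdot)-\pi\|,\qquad \tmix(\epsilon)=\min\{t:d(t)\le\epsilon\},\qquad \tmix=\tmix(1/4).
\]
Let $\lambda$ be the $\ell^2$ norm of $P$ on functions of mean zero, and let $\trel=1/(1-\lambda)$. For reversible chains this is the usual relaxation time. A chain is \emph{transitive} if any state can be mapped to any other by a permutation that preserves $P$. The distance to $\pi$ then does not depend on the starting state.

We consider sequences of chains indexed by $n$, and usually omit the index. A sequence has \emph{cutoff} if $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for all $\epsilon\in(0,1/2)$. For random chains, we require this convergence in probability. The \emph{product condition} is $\tmix/\trel\to\infty$.

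For a distribution $\mu$ on a group $G$ of order $N$, the associated walk is $X_t=Y_1\cdots Y_t$, where the $Y_s$ are independent with law $\mu$. It is transitive. We write $\lambda(\mu)$ for its value of $\lambda$, and define
\[
L(\mu)=\Big(\sum_{x}\mu(x)\log^2\frac{e}{\mu(x)}\Big)^{1/2}\ge1 .
\]
We call $(G_n,\mu_n)$ an \emph{expander family} if each $\mu_n$ is symmetric, $|G_n|\to\infty$, $\sup_n\lambda(\mu_n)<1$, and $\sup_nL(\mu_n)<\infty$. Lazy simple random walk of degree $\Delta$ has $L\le\log(2e\Delta)$, so all bounded-degree Cayley expanders are included. In an expander family $\tmix=\Theta(\log N)$. The upper bound follows from $d(t)\le\sqrt N\lambda^t$, and the lower bound from Lemma \ref{lemDist}, because $X_t$ has entropy at most $Lt$.

Given $\alpha\in(0,1/2]$ and $g_1,\dots,g_k\in G$, the perturbed step distribution is
\begin{equation}\label{eqPert}
\tilde\mu=(1-\alpha)\mu+\frac{\alpha}{2k}\sum_{j=1}^k\big(\delta_{g_j}+\delta_{g_j^{-1}}\big).
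\end{equation}
This changes each row of the transition matrix by at most $\alpha$ in total variation, so it is an $\alpha$-bounded perturbation in the sense of \cite{VS}. We write $\tilde d$ and $\ttmix$ for the corresponding quantities.

Finally, for discrete random variables $X$ and $Z$, let $\imath(X)$ be $-\log\P(X=x)$ evaluated at $x=X$. Define $\imath(X\mid Z)$ in the same way from the conditional law of $X$ given $Z$.

\section{Main results}\label{secResults}

\subsection{Trichotomy}

\begin{theorem}[Trichotomy]\label{thmTri}
Let $(G_n,\mu_n)$ be an expander family, perturbed as in \eqref{eqPert}. Assume that
\[
\alpha\tmix\to c\in[0,\infty],\qquad \alpha\tmix/k\to0,\qquad \alpha\log^2(2k)=O(1).
\]
Then the following hold.
\begin{itemize}
\item If $c=0$, then for any choice of $g_1,\dots,g_k$, we have $\ttmix(\epsilon)/\tmix(\epsilon)\to1$ for all $\epsilon\in(0,1)$.
\item If $c\in(0,\infty)$, then for any choice of $g_1,\dots,g_k$ and any $s>0$,
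\[
\limsup_{n\to\infty}\big|\tilde d(\lfloor s\tmix\rfloor)-d(\lfloor s\tmix\rfloor)\big|\le1-e^{-cs}.
\]
Moreover, if the perturbed walks have cutoff, then so do the original walks.
\item If $c=\infty$ and $g_1,\dots,g_k$ are independent and uniform, then the perturbed walks have cutoff, and $\ttmix=\Theta(\tmix)$ with probability tending to $1$.
\end{itemize}
\end{theorem}

In the last case the generators are sampled once and then fixed; the distance $\tilde d$ is computed for that sample. The assumption $\alpha\tmix/k\to0$ says that a given added generator is unlikely to be used before mixing. The assumption $\alpha\log^2(2k)=O(1)$ keeps $L(\tilde\mu)$ bounded.

The proof rests on one identity. Cut the trajectory at the steps that use added generators. Conditionally on these steps, the probability of the endpoint equals
\[
(\rho_1*\cdots*\rho_m)(\id),
\]
where $\rho_1,\dots,\rho_m$ are \emph{independent} random measures, one for each piece of the trajectory. Deleting $\rho_i$ amounts to revealing piece $i$, which costs no more than the information in that piece. The information content therefore has relative fluctuations $O(m^{-1/2})$.

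The same identity applies to a dynamic model. At each time, with probability $\alpha$, the walker pauses and the step distribution is replaced by the conjugate of $\mu$ by a fresh uniform element of $G$. Otherwise the walker steps according to the current distribution. Let $d^{\cE}(t)$ be the distance to $\pi$ conditionally on all replacement times and conjugating elements.

\begin{corollary}\label{corDyn}
Let $(G_n,\mu_n)$ be an expander family, with $\alpha\le1/2$ and $\alpha\tmix\to\infty$. There are deterministic times $t_*=\Theta(\tmix)$ such that, for every $\delta\in(0,1)$,
\[
d^{\cE}(\lfloor(1-\delta)t_*\rfloor)\to1\quad\text{and}\quad d^{\cE}(\lceil(1+\delta)t_*\rceil)\to0\quad\text{in probability.}
\]
\end{corollary}

\subsection{Arbitrary groups}

With more random generators, the perturbation supplies its own expansion. The original walk then need not be reversible, or even irreducible.

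\begin{theorem}[Universality]\label{thmAll}
Let $G_n$ be any finite groups of orders $N\to\infty$, and let $\mu_n$ be any distributions on them with $L(\mu_n)=(\log N)^{o(1)}$. Assume that
\[
(\log N)^{-1/6}\le\alpha\le\tfrac12,\qquad k\ge(\log N)^2,\qquad \log k=(\log N)^{o(1)} .
\]
If $g_1,\dots,g_k$ are independent and uniform, then the walks \eqref{eqPert} have cutoff.
\end{theorem}

\subsection{Unperturbed transitive chains}

Call $\varphi:(0,\infty)\to[0,1]$ a \emph{limit profile} if $d(\lfloor s\tmix\rfloor)\to\varphi(s)$ for all $s>0$ along some subsequence. By Helly's selection theorem, every subsequence has a further subsequence with a limit profile.

\begin{theorem}[No plateaus]\label{thmOdds}
Consider a sequence of transitive chains satisfying the product condition. For every limit profile $\varphi$, the function
\[
s\mapsto\frac{s\,\varphi(s)}{1-\varphi(s)}\in[0,\infty]
\]
is nonincreasing. Consequently, for all $0<\epsilon<\delta<1$,
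\begin{equation}\label{eqOdds}
\limsup_{n\to\infty}\frac{\tmix(\epsilon)}{\tmix(\delta)}\le\frac{\delta(1-\epsilon)}{\epsilon(1-\delta)} .
\end{equation}
\end{theorem}

No bound on the degree is needed, and the chains need not be walks on groups. The theorem shows that a limit profile takes each value in $(0,1)$ at most once. Hence, for these chains, cutoff is equivalent to the formally weaker property that every limit profile takes only finitely many values.

\section{Illustrative examples}\label{secEx}

\subsection{Congruence quotients}

Theorem \ref{thmTri} does not require knowing the mixing time, but its proof sometimes identifies it. Let $\mu$ be a lazy, symmetric, finitely supported distribution generating a non-elementary subgroup of $\mathrm{PSL}_2(\mathbb Z)$. Let $h=\lim_tH(\mu^{*t})/t>0$ be its asymptotic entropy, where $H$ is Shannon entropy. By the theorem of Bourgain and Gamburd \cite{BG}, the reductions $\mu_p$ on $\mathrm{PSL}_2(\mathbb F_p)$, for large primes $p$, form an expander family. Entropy considerations show that these walks cannot mix before time $(1-o(1))\,3h^{-1}\log p$. A vanishing perturbation attains this bound for all primes.

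\begin{proposition}\label{propSL}
Let $\omega=\omega(p)\to\infty$ with $\omega\le\log\log p$. Perturb $\mu_p$ with $k=\lceil\omega^3\rceil$ independent uniform generators and $\alpha=\omega/\log p$. Then $\ttmix(\epsilon)/\log p\to3/h$ in probability, for every $\epsilon\in(0,1)$.
\end{proposition}

\subsection{The examples of Aldous and Pak}

These are the two classical examples with the product condition but no cutoff; see \cite[Section 6]{CSC} and \cite[Chapter 18]{LP}. Aldous's chain chooses between a fast and a slow route to equilibrium, so its limit profile has a plateau. Thus Theorem \ref{thmOdds} fails without transitivity.

Pak's example is a restart perturbation. Take a transitive reversible chain with cutoff, and restart it from $\pi$ with probability $\alpha$ at each step, where $\trel\ll1/\alpha\ll\tmix$. The new chain is transitive and has limit profile $4^{-s}$. The left side of \eqref{eqOdds} is then $\log(1/\epsilon)/\log(1/\delta)$. The ratio of the two sides tends to $1$ as $\epsilon,\delta\to1$, so \eqref{eqOdds} is asymptotically sharp in that range.

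\section{Related work}\label{secRel}

Trichotomies governed by $\alpha\tmix$ were found for walks on dynamic random graphs \cite{AGHH,CQ} and for stationary distributions of perturbed chains \cite{VS}. In those results the underlying chain is either a specific random graph model or is assumed to have cutoff. In Theorem \ref{thmTri}, cutoff is the conclusion.

Hermon, Sly and Sousi \cite{HSS} proved that adding a random matching to a bounded-degree graph with components of size at least three produces cutoff. Baran, Hermon, \v{S}arkovi\'c and Sousi \cite{BHSS} studied matchings of vanishing weight, for which $1/\log N$ is the critical scale on expanders. A random matching destroys transitivity and brings new randomness at every vertex. The perturbation \eqref{eqPert} stays within the class of walks on $G$ and is described by $k$ group elements.

The closest earlier work is Zhu's proof of the Aldous--Diaconis conjecture \cite{Zhu}. In his setting, most steps use a random generator that occurs only once in the trajectory. He applies the Efron--Stein inequality with the positions after those steps as coordinates. Lemma \ref{lemConc} uses the same coordinates when such steps are very rare and are separated by long stretches of an arbitrary walk.

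Passing from concentration of information to cutoff by means of the spectral gap is Salez's entropic concentration method \cite{SalezCurv}; see also \cite{SalezVar,Ozawa}. Other recent general results include the local product condition \cite{PS} and the treatment of abelian and nilpotent groups \cite{BHS,HHS}. For reversible chains, cutoff is characterized through hitting times in \cite{BHP}. We are not aware of an earlier version of Theorem \ref{thmOdds}.

\section{Proofs of Theorems \ref{thmTri} and \ref{thmAll}}\label{secProofTri}

\subsection{Concentration of information}

We begin with an idealized model, the \emph{interrupted walk}. Fix any distribution $\mu$ on $G$, a number $L\ge L(\mu)$, and $\beta\in(0,1/2]$. Mark each time $s\ge1$ independently with probability $\beta$. The walk starts at a uniform point. At a marked time it is multiplied on the right by a fresh uniform element, and at an unmarked time by $Y_s\sim\mu$. The \emph{environment} $\cE$ consists of the starting point, the marks, and the increments at marked times. Let
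\[
J_t=\imath(X_t\mid\cE).
\]
This quantity does not depend on the starting point.

\begin{lemma}\label{lemConc}
For each $t\ge0$ there is a deterministic number $h_t$ such that
\[
\E(J_t-h_t)^2\le16L^2(\beta t+1)/\beta^2 .
\]
\end{lemma}

\begin{proof}
Let $S_1<S_2<\cdots$ be the marked times, let $S_0=0$, and put $m=\lfloor\beta t\rfloor+1$. Set $\ell_i=S_i-S_{i-1}-1$, and note that $\E\ell_i^2\le2/\beta^2$. Let $A_i$ be the product of the $\ell_i$ increments strictly between $S_{i-1}$ and $S_i$. Let $\Gamma_i$ be the increment at time $S_i$, and let $U_i=X_{S_{i-1}}$. Thus $U_{i+1}=U_iA_i\Gamma_i$.

For fixed $A_1,\dots,A_m$, the map $(U_1,\Gamma_1,\dots,\Gamma_m)\mapsto(U_1,\dots,U_{m+1})$ is a bijection of $G^{m+1}$. Hence the $U_i$ are independent and uniform, and are independent of all the pairs $(\ell_i,A_i)$. In particular, the triples $\theta_i=(U_i,\ell_i,A_i)$ are independent.

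Run a second, conditionally independent walk in the same environment, with pieces $A_i'$. Substituting $\Gamma_i=A_i^{-1}U_i^{-1}U_{i+1}$, we find that its position at time $S_m$ is
\[
U_1A_1'\Gamma_1\cdots A_m'\Gamma_m=\Big(\prod_{i=1}^mU_iA_i'A_i^{-1}U_i^{-1}\Big)X_{S_m},
\]
where the product is ordered from left to right. Let $\rho_i$ be the law of $U_iA'A_i^{-1}U_i^{-1}$, where $A'\sim\mu^{*\ell_i}$ and $\theta_i$ is held fixed. We obtain
\begin{equation}\label{eqConv}
F:=J_{S_m}=-\log(\rho_1*\cdots*\rho_m)(\id).
\end{equation}

Define $F_i$ by the same formula with $\rho_i$ omitted. Then $F_i$ is a function of $(\theta_j)_{j\ne i}$. Omitting $\rho_i$ is the same as setting $A_i'=A_i$, so we also have $F_i=\imath(X_{S_m}\mid\cE,A_i)$. Next, $\imath(A_i\mid\cE)$ is at most the sum of $-\log\mu(Y_s)$ over the $\ell_i$ steps of the piece. By Minkowski's inequality, its conditional second moment is at most $L^2\ell_i^2$. Lemma \ref{lemCond}, applied conditionally on $\cE$, now gives $\E(F-F_i)^2\le2L^2/\beta^2+2$.

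The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that a square-integrable function $F$ of independent variables satisfies $\mathrm{Var}\,F\le\sum_i\E(F-F_i)^2$ whenever $F_i$ does not depend on the $i$th variable. Therefore
\begin{equation}\label{eqVar}
\mathrm{Var}\,F\le4mL^2/\beta^2 .
\end{equation}

It remains to compare the times $S_m$ and $t$. Let $s\le s'$, and let $Z$ list the unmarked increments in $(s,s']$. Given $\cE$ and $Z$, the position $X_{s'}$ is a fixed translate of $X_s$. Since $Z$ and $X_s$ are independent given $\cE$, we have $\imath(X_{s'}\mid\cE,Z)=J_s$. By Lemma \ref{lemCond},
\[
\E[(J_{s'}-J_s)^2\mid\cE]\le L^2(s'-s)^2+2 .
\]
The time $S_m$ is determined by $\cE$, and $\E(S_m-t)^2\le(m+1)/\beta^2$. Hence
\begin{equation}\label{eqTime}
\E(J_t-F)^2\le4mL^2/\beta^2 .
\end{equation}
The lemma follows from \eqref{eqVar} and \eqref{eqTime}, with $h_t=\E F$.
\end{proof}

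We now return to a fixed set of generators. Until the end of the next subsection, $\tilde\mu$ is given by \eqref{eqPert} with weight $\beta$ in place of $\alpha$, and $g=(g_1,\dots,g_k)$ is uniform on $G^k$. Let $\tilde X$ be the perturbed walk, and put
\[
I_t=\imath(\tilde X_t\mid g),\qquad \kappa=\log(2ek/\beta).
\]

\begin{lemma}\label{lemStatic}
For $0\le t\le T$ and $w>0$, we have $\E I_t\le t(L+\beta\kappa)$ and $\P(|I_t-h_t|>2w)\le\eta$, where
\begin{equation}\label{eqEta}
\eta=\frac{16L^2(\beta T+1)}{\beta^2w^2}+\frac{\beta T\kappa}{w}+e^{-w}+\frac{(\beta T)^2}{k}.
\end{equation}
\end{lemma}

\begin{proof}
Generate each step as follows. With probability $\beta$, mark it, choose a uniform index $j$ and a uniform sign, and use $g_j^{\pm1}$. Otherwise, sample from $\mu$. Let $Z$ record the marks up to time $t$, together with their indices and signs. Then $Z$ is independent of $g$, and
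\[
\E\,\imath(Z)=t\Big(\beta\log\frac{2k}{\beta}+(1-\beta)\log\frac1{1-\beta}\Big)\le t\beta\kappa .
\]
Since $\E\,\imath(\tilde X_t\mid g,Z)\le Lt$, Lemma \ref{lemCond} gives the bound on $\E I_t$. Together with Markov's inequality, it also gives
\[
\P\big(|I_t-\imath(\tilde X_t\mid g,Z)|>w\big)\le\beta T\kappa/w+e^{-w}.
\]

Now replace each marked increment whose index has occurred before by a fresh uniform element. The resulting increments are those of an interrupted walk. With probability at least $1-(\beta T)^2/k$, no index repeats by time $t$, and on this event $\imath(\tilde X_t\mid g,Z)=J_t$. Lemma \ref{lemConc} and Chebyshev's inequality complete the proof.
\end{proof}

\subsection{A non-asymptotic bound on the window}

\begin{proposition}\label{propWindow}
Suppose that $\lambda(\mu)\le1-\gamma$, and let $T=\lceil4\gamma^{-1}\log N\rceil$. Let $1\le w\le(\log N)/10$, and suppose that $\eta\le1/2$ in \eqref{eqEta}. Then there is a deterministic integer $t_*$ such that
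\[
\frac{\log N}{4(L+\beta\kappa)}\le t_*\le T,\qquad \E\,\tilde d(t_*-1)\ge1-2\eta,\qquad \E\,\tilde d\big(t_*+\lceil8w/\gamma\rceil\big)\le2\eta .
\]
\end{proposition}

\begin{proof}
For every $g$, convexity of the operator norm gives $\lambda(\tilde\mu)\le1-\gamma/2$. Hence $\tilde\mu^{*T}(x)\le N^{-1}+e^{-\gamma T/2}\le2/N$ for all $x$, and so $I_T\ge\log N-1$. Since $\eta<1$, Lemma \ref{lemStatic} forces $h_T\ge\log N-3w$. Let $t_*\le T$ be the first time $t$ at which $h_t\ge\log N-3w$.

With probability at least $1-\eta$, we have $I_{t_*}\ge\log N-5w\ge\frac12\log N$. Thus $\E I_{t_*}\ge\frac14\log N$, which gives the lower bound on $t_*$. In particular, $t_*\ge1$. Apply the second inequality of Lemma \ref{lemDist} conditionally on $g$, with $r=e^{5w}$ and $\theta=e^{-4w}$. This yields
\[
\E\,\tilde d\big(t_*+\lceil8w/\gamma\rceil\big)\le\eta+e^{-3w/2}\le2\eta .
\]
Finally, the minimality of $t_*$ shows that $I_{t_*-1}<\log N-w$ with probability at least $1-\eta$. The first inequality of Lemma \ref{lemDist}, with $r=e^w$, gives the remaining bound.
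\end{proof}

By Markov's inequality, with probability at least $1-4\eta/\epsilon$ both $\ttmix(1-\epsilon)$ and $\ttmix(\epsilon)$ lie in $[t_*,t_*+\lceil8w/\gamma\rceil]$. To prove cutoff, it therefore suffices to choose parameters with
\begin{equation}\label{eqSuff}
\eta\to0,\qquad \frac{w(L+\beta\kappa)}{\gamma\log N}\to0 .
\end{equation}

\subsection{Perturbations that create cutoff}

We apply Proposition \ref{propWindow} to only some of the added generators. Given $k'<k$, put $\beta=\alpha k'/k$. Let $\sigma'$ and $\sigma''$ be the averages of $(\delta_{g_j}+\delta_{g_j^{-1}})/2$ over $j\le k'$ and $j>k'$, respectively. Then \eqref{eqPert} becomes
\[
\tilde\mu=(1-\beta)\mu'+\beta\sigma',\qquad \mu'=\frac{(1-\alpha)\mu+(\alpha-\beta)\sigma''}{1-\beta}.
\]
We condition on $(g_j)_{j>k'}$ and use the proposition with $(\mu',k')$ in place of $(\mu,k)$. Note that $\kappa=\log(2ek/\alpha)$ and that the last term of \eqref{eqEta} equals $\beta T\cdot\alpha T/k$. We also have
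\begin{equation}\label{eqPrime}
1-\lambda(\mu')\ge(1-\alpha)(1-\lambda(\mu))+(\alpha-\beta)(1-\lambda(\sigma'')),\qquad L(\mu')^2\le(L(\mu)+1)^2+\alpha\kappa^2 .
\end{equation}
The first bound is convexity. For the second, observe that merging atoms can only decrease $L$. Before merging, the atoms of $\mu'$ that come from $\mu$ have masses between $\mu(x)/2$ and $\mu(x)$. The others have masses at least $\alpha/(2k)$ and total mass at most $\alpha$. Write $\Lambda=\log N$ in what follows.

\begin{proof}[Proof of Theorem \ref{thmTri} when $c=\infty$]
We have $\alpha\Lambda\to\infty$ and $q:=\alpha\Lambda/k\to0$. Moreover, $\alpha\kappa^2=O(1)$, so $\kappa=O(\sqrt\Lambda)$. Choose
\[
a=\min\big\{(\alpha\Lambda)^{1/2},\,q^{-1/2},\,\Lambda^{1/4}\big\}\to\infty,\qquad k'=\lceil a/q\rceil,\qquad w=\Lambda a^{-1/4}.
\]
Then $k'=o(k)$ and $\beta\Lambda=qk'\sim a$. By \eqref{eqPrime}, we may take $L$ and $\gamma$ to be constants, whatever the values of the conditioned generators. Thus $T=\Theta(\Lambda)$, and
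\[
\eta=O\big(a^{-1/2}+a^{5/4}\Lambda^{-1/2}+e^{-w}+aq\big)\to0 .
\]
Since $\beta\kappa=O(1)$ and $w=o(\Lambda)$, condition \eqref{eqSuff} holds and $t_*=\Theta(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAll}]
Let $\tau=\Lambda/\alpha\le\Lambda^{7/6}$, and choose
\[
k'=\lceil k\tau^{-1/3}/\alpha\rceil,\qquad w=\tau^{2/3}\Lambda^{1/40}.
\]
Since $\Lambda^{-1/3}\le\tau^{-1/3}/\alpha\le\Lambda^{-2/9}$, we have $k'\to\infty$, $k'=o(k)$, and $\beta\sim\tau^{-1/3}=o(\alpha)$. The Alon--Roichman theorem \cite{AR} says that the symmetrized average of $j$ independent uniform elements of any group of order $N$ has $\E\lambda\to0$ when $j/\log N\to\infty$. Hence $\lambda(\sigma'')\le1/2$ with probability tending to $1$.

On this event, \eqref{eqPrime} lets us take $\gamma=\alpha/4$, so that $T=\Theta(\tau)$. Both $L$ and $\kappa$ are $\Lambda^{o(1)}$. Therefore
\[
\eta=O\big(L^2\Lambda^{-1/20}+\kappa\Lambda^{-1/40}+e^{-w}+\tau^{2/3}\Lambda/k\big)\to0 .
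\]
Also, $w/\gamma=O(\Lambda^{7/9+1/40+1/6})=O(\Lambda^{0.97})$. Thus \eqref{eqSuff} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corDyn}]
Let $C_t$ be the current conjugating element, so that an ordinary step multiplies $X_{t-1}$ by $C_tY_tC_t^{-1}$. Then $X_tC_t$ has the increments of an interrupted walk with $\beta=\alpha$. Given $\cE$, it has the same distance to $\pi$ as $X_t$. With $w=\Lambda(\alpha\Lambda)^{-1/4}$, Lemma \ref{lemConc} gives $\P(|J_t-h_t|>2w)\to0$, uniformly over $t=O(\Lambda)$.

In a given time interval of diverging length, at least a third of the steps are unmarked with probability tending to $1$. Each unmarked step contracts mean-zero functions by the factor $\lambda(\mu)$, and each marked step is an isometry. Also, $\E J_t\le Lt$. The proof of Proposition \ref{propWindow} therefore applies to $J_t$, with $T$ and $\lceil8w/\gamma\rceil$ doubled. It gives a deterministic $t_*=\Theta(\Lambda)$ and a window of length $O(w)=o(\Lambda)$.
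\end{proof}

\subsection{Smaller perturbations}

\begin{proof}[Proof of Theorem \ref{thmTri} when $c<\infty$]
We have $\tilde\mu^{*t}\ge(1-\alpha)^t\mu^{*t}$ pointwise. As in the coupling bound of \cite{VS}, it follows that
\[
|\tilde d(t)-d(t)|\le1-(1-\alpha)^t .
\]
This proves the displayed bound in the second case. If $c=0$, it shows that for each small $\delta>0$ and all large $n$,
\[
\tmix(\epsilon+\delta)\le\ttmix(\epsilon)\le\tmix(\epsilon-\delta).
\]
The first case now follows from \eqref{eqOdds}, proved in Section \ref{secProofOdds}, on letting $\delta\to0$.

It remains to show that cutoff cannot be created. Since $\lambda(\tilde\mu)$ is bounded away from $1$, we have $\ttmix=O(\Lambda)$. Hence there is a constant $b>0$ such that $\tilde\mu^{*t}\ge b\mu^{*t}$ for all $t\le2\ttmix$. Summing pointwise minima with $\pi$ gives
\begin{equation}\label{eqOverlap}
1-\tilde d(t)\ge b(1-d(t)).
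\end{equation}
Next, let $\gamma=1-\sup_n\lambda(\mu_n)$, $u=\lceil\sqrt\Lambda\rceil$, $r=e^{\gamma u}$, and $A=\{x:N\mu^{*t}(x)>r\}$. Then $\tilde d(t)\ge b\mu^{*t}(A)-1/r$, while Lemma \ref{lemDist} gives $d(t+u)\le\mu^{*t}(A)+o(1)$. Thus
\begin{equation}\label{eqSing}
d(t+u)\le\tilde d(t)/b+o(1).
\end{equation}
Suppose that the perturbed walks have cutoff, and fix $\delta\in(0,1)$. By \eqref{eqSing}, $d(\lceil(1+\delta)\ttmix\rceil+u)\to0$. In particular, $\ttmix=\Omega(\Lambda)$, so $u=o(\ttmix)$. By \eqref{eqOverlap}, $d(\lfloor(1-\delta)\ttmix\rfloor)\to1$. Hence the original walks have cutoff.
\end{proof}

\section{Proof of Theorem \ref{thmOdds}}\label{secProofOdds}

Run the chain from $\pi$. For an integer time interval $[a,b]$, define
\[
f[a,b]=N\,P^{b-a}(X_a,X_b),\qquad D(t,r)=\P(f[0,t]>r).
\]
We think of an interval with large $f$ as one on which the chain has failed to mix. The idea is to slide an interval forward until it no longer overlaps its original position. Its status is then independent of what it was at the start, so the status must change along the way with substantial probability.

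\begin{lemma}\label{lemSlide}
For a transitive chain, positive integers $M$ and $v$, $t=Mv$, and $r\ge1$,
\[
D(t,r)\big(1-D(t,r)\big)\le M\big(D(t,r)-D(t+v,r^2)+2/r\big).
\]
\end{lemma}

\begin{proof}
We first show that enlarging an interval is unlikely to increase $f$ by much. Since $P$ is doubly stochastic,
\begin{align*}
\E\,\frac{f[0,t+v]}{f[0,t]}&\le\frac1N\sum_{x,y,z}P^v(y,z)P^{t+v}(x,z)=1,\\
\E\,\frac{f[0,t+v]}{f[v,t+v]}&\le\frac1N\sum_{x,y,z}P^v(x,y)P^{t+v}(x,z)=1 .
\end{align*}
Let $E_j=\{f[jv,jv+t]>r\}$ and $B_j=\{f[jv,(j+1)v+t]>r^2\}$. By stationarity and Markov's inequality, both $\P(B_j\setminus E_j)$ and $\P(B_j\setminus E_{j+1})$ are at most $1/r$. Hence
\[
\P(E_j\setminus E_{j+1})\le\P(E_j\setminus B_j)+1/r\le D(t,r)-D(t+v,r^2)+2/r .
\]
The event $E_0$ is determined by the trajectory up to time $t$. By the Markov property and transitivity, the conditional probability of $E_M$ given that trajectory is $D(t,r)$. Thus $\P(E_0\setminus E_M)=D(t,r)(1-D(t,r))$. The lemma follows because $E_0\setminus E_M\subset\bigcup_{j<M}(E_j\setminus E_{j+1})$.
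\end{proof}

We turn to the theorem. Pass to a subsequence with limit profile $\varphi$. Set
\[
u=\lceil\sqrt{\tmix\trel}\,\rceil=o(\tmix),\qquad r=e^{u/(2\trel)}\to\infty,
\]
so that $\lambda^u\le r^{-2}$. For $r'\in\{r,r^2\}$, Lemma \ref{lemDist} gives
\[
d(t+u)-1/r\le D(t,r')\le d(t)+1/r .
\]
Therefore $D(t,r')\to\varphi(s)$ whenever $t/\tmix\to s$ and $\varphi$ is continuous at $s$.

Call $s>0$ \emph{regular} if $\varphi$ is continuous at all its positive rational multiples. All but countably many $s$ are regular. Fix a regular $s$ and a positive integer $M$, and put $p=\varphi(s)$ and $p'=\varphi(s(1+1/M))$. Lemma \ref{lemSlide}, with $v=\lfloor s\tmix/M\rfloor$, gives $p'\le p-p(1-p)/M$. For $p\in(0,1)$, it follows that
\[
\frac{p'}{1-p'}\le\frac{p}{1-p}\cdot\frac{M-1+p}{M+p}\le\frac p{1-p}\cdot\frac{M}{M+1}.
\]
Write $\Psi(s)=s\varphi(s)/(1-\varphi(s))$. We have shown that $\Psi(s(1+1/M))\le\Psi(s)$, and this is trivially true when $p\in\{0,1\}$.

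Given $0<a<b$, choose a regular $s\in(a,b)$. Iterate the last inequality up to the largest $j$ with $s(1+1/M)^j\le b$. Since $\varphi$ is nonincreasing, we obtain
\[
\Psi(b)\le(1+1/M)(s/a)\Psi(a).
\]
Letting $s\downarrow a$ and $M\to\infty$ proves that $\Psi$ is nonincreasing.

It remains to deduce \eqref{eqOdds}. We have $\varphi(1/2)\ge1/4\ge\varphi(1)$, so the monotonicity of $\Psi$ gives $\varphi(0+)=1$ and $\varphi(\infty)=0$. It also shows that $\varphi$ takes each value in $(0,1)$ at most once. Thus, for each $\epsilon\in(0,1)$, there is $s_\epsilon\in(0,\infty)$ such that $\varphi>\epsilon$ on $(0,s_\epsilon)$ and $\varphi<\epsilon$ on $(s_\epsilon,\infty)$. Along our subsequence, $\tmix(\epsilon)/\tmix\to s_\epsilon$. If $s_\delta<a<b<s_\epsilon$, then
\[
\frac{b\,\epsilon}{1-\epsilon}\le\Psi(b)\le\Psi(a)\le\frac{a\,\delta}{1-\delta}.
\]
Hence $s_\epsilon/s_\delta\le\delta(1-\epsilon)/(\epsilon(1-\delta))$, a bound which is trivial if $s_\epsilon=s_\delta$. Every subsequence has a further subsequence with a limit profile, so \eqref{eqOdds} follows. \qed

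\section{Mixing for congruence quotients}\label{secProofEx}

We prove Proposition \ref{propSL}. Here $N=p(p^2-1)/2$, and all error terms are in probability. Fix $s>0$, let $t=\lfloor s\log p\rfloor$, and use the notation of Lemma \ref{lemConc} with $\beta=\alpha$. Then $m\sim s\omega$. By the proof of Lemma \ref{lemStatic} and by \eqref{eqTime}, we can couple the two models so that $I_t=F+o(\log p)$.

Put $K_i=-\log\mu_p^{*\ell_i}(A_i)$. There is $c_0>0$ such that reduction modulo $p$ is injective on the support of $\mu^{*\ell}$ whenever $\ell\le c_0\log p$, because matrix entries grow at most exponentially. Since $\ell_i$ is geometric with mean of order $1/\alpha$, and $1\ll1/\alpha\ll\log p$, we get $\E K_i=(h+o(1))/\alpha$. Also, $K_i=O(\ell_i)$. Chebyshev's inequality and a union bound now give
\[
\sum_{i\le m}K_i=ht+o(\log p),\qquad \max_{i\le m}K_i=o(\log p).
\]

By \eqref{eqConv}, $F\le\sum_iK_i$. For the reverse inequality we use the character table of $\mathrm{PSL}_2(\mathbb F_p)$ \cite[Section 5.2]{FH}. For $p\ge5$, every nontrivial irreducible character satisfies $\chi(\id)\ge(p-1)/2$ and $|\chi(x)|\le\sqrt p$ for $x\ne\id$. Suppose that at least seven of $x_1,\dots,x_m$ differ from $\id$. For large $p$, Frobenius's formula gives
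\[
\P\Big(\prod_iU_ix_iU_i^{-1}=\id\Big)=\frac1N\sum_\chi\chi(\id)^2\prod_i\frac{\chi(x_i)}{\chi(\id)}\le\frac1N+\Big(\frac3{\sqrt p}\Big)^7\le\frac2N .
\]
Take $x_i=A_i'A_i^{-1}$, which equals $\id$ with conditional probability $e^{-K_i}$. Then
\[
\E\big[e^{-F}\,\big|\,(\ell_i,A_i)_{i\le m}\big]\le\frac2N+m^6\exp\Big(-\sum_iK_i+6\max_iK_i\Big).
\]
By Markov's inequality, we conclude that
\[
\min\{ht,\log N\}-o(\log p)\le I_t\le ht+o(\log p).
\]
If $s<3/h$, the first inequality of Lemma \ref{lemDist} gives $\tilde d(t)\to1$. If $s=3/h$, the second inequality and the uniform spectral gap give $\tilde d(t+u)\to0$ for some $u=o(\log p)$. \qed

\appendix
\section{Basic results}\label{appBasic}

The first lemma is the usual truncation argument; compare \cite{SalezCurv}.

\begin{lemma}\label{lemDist}
Let $\nu$ be a distribution on $N$ points, let $r\ge1$, and let $A=\{x:N\nu(x)>r\}$. Let $Q$ be a doubly stochastic matrix with $\ell^2$ norm at most $\theta$ on functions of mean zero. Then
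\[
\|\nu-\pi\|\ge\nu(A)-1/r,\qquad \|\nu Q-\pi\|\le\nu(A)+\theta\sqrt r/2 .
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\pi(A)\le1/r$. For the second, let $\nu'$ be the restriction of $\nu$ to $A^c$, so that $\|\nu'\|_2^2\le r/N$. By Cauchy--Schwarz,
\[
\|\nu'Q-\nu(A^c)\pi\|_1\le\sqrt N\,\theta\,\|\nu'\|_2\le\theta\sqrt r .
\]
The restriction of $\nu$ to $A$ contributes at most $\nu(A)$ to the total variation distance.
\end{proof}

The second lemma bounds the effect of conditioning; a variant appears in \cite{Zhu}.

\begin{lemma}\label{lemCond}
Let $X$ and $Z$ be discrete random variables, and let $W=\imath(X)-\imath(X\mid Z)$. Then
\[
W\le\imath(Z),\qquad \P(W\le-u)\le e^{-u}\ \ \forall\,u\ge0,\qquad \E W^2\le\E\,\imath(Z)^2+2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from $\P(X=x)\ge\P(X=x\mid Z=z)\P(Z=z)$. The second is Markov's inequality, since $\E e^{-W}\le\sum_{x,z}\P(X=x)\P(Z=z)=1$. The third follows by applying the first two to the positive and negative parts of $W$.
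\end{proof}

\end{document}
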